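# A necessary and sufficient condition for convergence of learning in directed network games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Kozics and Szőke gave two sufficient conditions for convergence of best-response learning in directed network games, and asked for a necessary and sufficient one. We give such a condition for best-response-centered dynamics. Under regular updating, these converge in every game on a network if and only if the network is transitive and has no parasitic link. Convergence is then geometric, even when there are infinitely many equilibria. Under a rank condition, the same characterization holds for arbitrary update orders. The proof of this rests on a length inequality for coordinate relaxation of indefinite quadratic forms. That inequality also gives convergence to an exact equilibrium on open sets of networks that are not symmetrizable, contractive or monotone.

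## 1. Setting

A *network* is a real $n\times n$ matrix $W$ with $w_{ii}=1$. A *game on $W$* consists of a box $X=\prod_i[0,\bar x_i]$, with $\bar x_i>0$, and targets $t\in\mathbb R^n$. Put $r(x)=t-Wx$. The best response $b_i(x)$ is the point of $[0,\bar x_i]$ nearest to $x_i+r_i(x)$.

These are the best responses for the payoffs $f_i((Wx)_i)-c_ix_i$ of [BKS], where $f_i'(t_i)=c_i$. They are also the best responses of linear-quadratic network games. Write $d(x)=b(x)-x$. The Nash equilibria are the zeros of $d$.

A *best-response-centered dynamic* (BRCD) is a sequence in $X$ of the form
$$x^{m+1}=x^m+\delta_me_{i_m},\qquad \delta_m=\sigma_m d_{i_m}(x^m),\qquad |\sigma_m-1|\le\alpha<1,$$
where $\alpha$ is fixed and every player is selected infinitely often. We use the following terms.

- It is *best-response-approaching* (a BRAD) if all $\sigma_m\le1$, and a *best-response dynamic* (a BRD) if all $\sigma_m=1$.
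- It is *regular* if, for some $T$, every player is selected in any $T$ consecutive steps.
- It has a *cycle* if it leaves a profile and later returns to it.
- Its *length* is $\sum_m|\delta_m|$.

The limit of a convergent BRCD is an equilibrium, because $|d_{i_m}(x^m)|\le|\delta_m|/(1-\alpha)$ and $d$ is continuous.

A network is *sign-symmetric* if $\operatorname{sgn}w_{ij}=\operatorname{sgn}w_{ji}$ for all $i,j$. It is *transitive* if, for all $p\ge3$ and all distinct $i_1,\dots,i_p$,
$$w_{i_1i_2}w_{i_2i_3}\cdots w_{i_pi_1}=w_{i_2i_1}w_{i_3i_2}\cdots w_{i_1i_p}.\tag{1}$$
Its *components* are the strongly connected components of the digraph of its nonzero entries.

We write $W_J$ for a principal submatrix, $|W|$ for the entrywise absolute value, $\rho$ for the spectral radius and $\|\cdot\|$ for the maximum norm. Positive constants $c,C$ may change from line to line.

## 2. Previous work and new results

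### Previous work

Bayer, Kozics and Szőke [BKS] prove two main results.

**(A)** (Theorem 4.6 and Corollary 4.7, building on [BHPT].) There is a positive diagonal $D$ with $DWD^{-1}$ symmetric if and only if $W$ is transitive and sign-symmetric. In that case, if the game has finitely many equilibria, every regular BRCD converges.

**(B)** (Theorem 5.5.) If $\rho(|W|-I)<1$, every BRAD converges. For unconstrained relaxation this condition goes back to Chazan and Miranker [CM].

They leave open the problem of finding necessary and sufficient conditions. The closest other results we know are these.

- Luo and Tseng [LT] prove linear convergence of matrix splitting methods for symmetric, possibly indefinite, problems.
- Ewerhart [E] uses improvement cycles to derive necessary conditions for an ordinal potential in a smooth game. These are a pairwise sign condition and identities among cross-derivatives.
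- Parise and Ozdaglar [PO] prove convergence under contraction or monotonicity conditions.
- For nearly symmetric networks outside those conditions, Rokade et al. [R] show that modified dynamics reach *approximate* equilibria.
- Güntürk and Thao [GT] prove finite length for arbitrarily ordered relaxed orthogonal projections onto innately regular families of subspaces. Bauschke and Tung [BT] extend this to polyhedral cones. Both use a positive definite inner product.

### New results

Call $W$ **cycle-reciprocal** if it is transitive and $w_{ij}w_{ji}\ge0$ for all $i,j$. The second requirement excludes parasitic links but allows one-way links.

**Theorem 1.** For every network $W$, the following are equivalent.

1. $W$ is cycle-reciprocal.
2. No BRCD in any game on $W$ has a cycle.
3. Every regular BRCD in every game on $W$ converges to a Nash equilibrium.
4. Every regular BRCD in every game on $W$ converges to a Nash equilibrium at a geometric rate.

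This removes sign-symmetry and finiteness of the equilibrium set from the convergence statement in (A). It also adds a rate and a converse.

The same condition governs exact best responses when the strength of interaction may vary. The *underlying graph* of $W$ joins $i\ne j$ when $w_{ij}$ or $w_{ji}$ is nonzero.

**Corollary 2.** Suppose the underlying graph has no induced even cycle, as when it is complete or chordal. Then $W$ is cycle-reciprocal if and only if, for every $s>0$, every regular BRD in every game on $I+s(W-I)$ converges.

Next we remove regularity. Say that $W$ satisfies the **rank condition** if, for every $J$, the submatrix formed by the rows in $J$ has the same rank as $W_J$. This holds if all principal minors are nonzero. It also holds if $DWD^{-1}$ is symmetric positive semidefinite for some positive diagonal $D$.

**Theorem 3.** Suppose $W$ satisfies the rank condition. Then $W$ is cycle-reciprocal if and only if every BRCD in every game on $W$, in any update order, converges to a Nash equilibrium. In that case every BRCD has finite length.

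Section 8 shows that regularity and the rank condition cannot both be dropped, even for BRDs on symmetric networks.

Finally, when overshooting is limited in advance, the identities (1) need not hold exactly.

**Theorem 4.** Let $1\le\omega<2$, and let $V$ be a cycle-reciprocal network with nonzero principal minors. There is a nonnegative matrix $\Gamma=\Gamma(V,\omega)$ with the following property. If a network $W$ satisfies
$$\rho\big(\Gamma\,|W-V|\big)<1,\tag{2}$$
then in every game on $W$, every BRCD with all $\sigma_m\le\omega$ converges to a Nash equilibrium. Its length is at most $C(W,\omega)\max_i\bar x_i$, whatever the update order.

For $V=I$ one may take $\Gamma=\frac{\omega}{2-\omega}I$. It also suffices that each component of $W$ satisfy (2) with its own $V$.

Taking $\omega=1$ covers all BRDs and BRADs, and (B) is the special case $V=I$. For every admissible $V$, condition (2) defines an open neighbourhood of $V$. Section 7 gives an explicit example whose size does not shrink with $n$.

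**Scope.** The paper [BKS] makes the simplifying assumption $0<t_i<\bar x_i$. None of our convergence statements needs it. The converses in Theorems 1 and 3 remain true under that assumption whenever every $W_J$ has a vector $u>0$ with $W_Ju>0$. This includes all nonnegative networks. For other networks, and in Corollary 2, the converses use unrestricted targets. We do not characterize BRD convergence on a single fixed network; there, Theorem 4 is a sufficient condition.

## 3. Structure and absence of cycles

**Lemma 5.** If $W$ is cycle-reciprocal, there is a positive diagonal $D$ such that $(DWD^{-1})_B$ is symmetric for every component $B$.

*Proof.* Let $i\neq j$ lie in one component, with $w_{ij}\ne0$. This arc lies on a simple directed cycle. If the cycle has length two, then $w_{ji}\neq0$. Otherwise (1) gives $w_{ji}\ne0$. So each $W_B$ is sign-symmetric and transitive, and the first statement of (A) applies to it. ∎

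The substitution $(x,t,W)\mapsto(Dx,Dt,DWD^{-1})$ preserves the factors $\sigma_m$, the principal minors and the rank condition. When $W$ is cycle-reciprocal, we may therefore assume that every $W_B$ is symmetric. We order the components so that $w_{ij}=0$ whenever $j$ is in a later component than $i$.

Since $d_i$ lies between $0$ and $r_i$, a step with $\sigma_m\le\omega$ has the form
$$\delta_m=\theta_m r_{i_m}(x^m),\qquad 0\le\theta_m\le\omega.\tag{3}$$
Every BRCD satisfies (3) with $\omega=1+\alpha<2$.

For a component $B$ with $W_B$ symmetric, define
$$\phi_B(x)=\sum_{i\in B}\Big(t_i-\sum_{j\notin B}w_{ij}x_j\Big)x_i-\tfrac12x_B^\top W_Bx_B .$$
A step (3) by a player $i\in B$ raises $\phi_B$ by
$$\delta r_i-\delta^2/2\ \ge\ (1-\omega/2)\,\delta r_i,\tag{4}$$
which is positive if $\delta\neq0$. Steps in later components do not change $\phi_B$.

**Proof of Theorem 1, 1 ⇒ 2.** Given a cycle, let $B$ be the first component in which a nonzero step occurs. By (4), $\phi_B$ strictly increases around the cycle, which is impossible. ∎

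## 4. Necessity

For a word $(i_1,\dots,i_N)$ of players, define the $N\times N$ matrix
$$K_{ml}=\operatorname{sgn}(m-l)\,w_{i_mi_l}.$$
The idea of building cycles from such a sign-modified Jacobian is Ewerhart's [E], and our necessary conditions overlap with his. Allowing a repeated letter lets us treat every pattern of zero weights.

**Lemma 6.** If $W$ is not cycle-reciprocal, some word has a matrix $K$ with a negative real eigenvalue. If the underlying graph has no induced even cycle, the word can be chosen without repeated letters.

*Proof.* Reversing the word replaces $K$ by a matrix similar to $-K$. So it suffices to find a nonzero real eigenvalue. If $w_{ij}w_{ji}<0$, the word $(i,j)$ gives the eigenvalues $\pm\sqrt{-w_{ij}w_{ji}}$.

Otherwise (1) fails. Take a shortest violating sequence and label it $1,\dots,p$. Put
$$P^+=w_{12}w_{23}\cdots w_{p1},\qquad P^-=w_{21}w_{32}\cdots w_{1p}.$$
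Then $P^+\neq P^-$. After reversing the labels if necessary, $P^+\ne0$.

*This cycle has no chord.* Suppose $w_{ij}\ne0$, where $i$ and $j$ are distinct and not adjacent on the cycle. Write $P^\pm=U^\pm Z^\pm$, where $U^\pm$ collects the factors on the stretch from $j$ forward to $i$, and $Z^\pm$ collects the rest. By minimality of $p$,
$$U^+w_{ij}=U^-w_{ji},\qquad Z^+w_{ji}=Z^-w_{ij}.$$
The first equation gives $w_{ji}\ne0$. Multiplying the two then gives $P^+=P^-$, a contradiction.

It now suffices to find a word of odd length with $\det K\ne0$. We use the following fact. If a matrix with zero diagonal is supported on an odd cycle through all its indices, its determinant is the sum of the two products around that cycle. This holds because an odd cycle has no perfect matching.

If $p$ is odd, the word $(1,\dots,p)$ gives $\det K=P^+-P^-\neq0$.

If $p$ is even, use $(1,2,1,3,\dots,p)$. Index rows and columns by letters, writing $1'$ for the second occurrence of $1$. The block on $\{1,1'\}$ is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which has determinant one. Its Schur complement is
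$$S_{jl}=K_{jl}-K_{j1}K_{1'l}+K_{j1'}K_{1l}\qquad(2\le j,l\le p).$$
Since there are no chords, $S_{jl}=K_{jl}$ unless $j,l\in\{2,p\}$. The remaining entries are
$$S_{22}=S_{pp}=0,\qquad S_{2p}=2w_{21}w_{1p},\qquad S_{p2}=-2w_{p1}w_{12}.$$
So $S$ is supported on the odd cycle $2,\dots,p$, and $\det K=\det S=2(P^--P^+)\ne0$. ∎

**Proof of Theorem 1, 2 ⇒ 1 and 3 ⇒ 1.** Suppose $W$ is not cycle-reciprocal. By Lemma 6, some word satisfies $K\delta=-\mu\delta$ with $\mu>0$ and a real vector $\delta\ne0$. Deleting the positions where $\delta_m=0$ preserves this equation, so assume every $\delta_m\ne0$.

Let $J$ be the set of players in the word. In $\mathbb R^J$ put
$$y^0=-\tfrac12\sum_{l=1}^N\delta_le_{i_l},\qquad y^m=y^{m-1}+\delta_me_{i_m}\quad(1\le m\le N).$$
Then $y^N=-y^0$, and
$$-(W_Jy^{m-1})_{i_m}=\tfrac12(\delta-K\delta)_m=\tfrac{1+\mu}{2}\,\delta_m.\tag{5}$$
Extend the sequence by $y^{m+N}=-y^m$. It is nonconstant and has period $2N$.

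Choose $u>0$ in $\mathbb R^J$, set $t_J=W_Ju$, and take $\bar x_j>\max(u_j,t_j)$ for $j\in J$. For the moment, hold the other players at zero. Scale $\delta$ down until the profiles $u+y^m$, and the best responses of the players in $J$ to them, are interior. By (5), every step then has
$$\sigma=2/(1+\mu)\in(0,2).$$
Fix $\alpha$ with $|\sigma-1|<\alpha<1$.

Give each player outside $J$ the interval $[0,\varepsilon]$, the target $\varepsilon/2$ and the initial action $0$. Let each of them best-respond once after every $2N$ steps of $J$. They shift the best responses in $J$ by $O(\varepsilon)$. The steps of $J$ take finitely many values, all nonzero. So for small $\varepsilon$ the same steps still satisfy $|\sigma_m-1|\le\alpha$.

This is a regular BRCD that has a cycle and does not converge. If $W_Ju>0$, the game also satisfies $0<t_i<\bar x_i$ for all $i$. ∎

**Proof of Corollary 2.** If $W$ is cycle-reciprocal, so is $I+s(W-I)$, and Theorem 1 applies.

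Otherwise, take a word without repeated letters from Lemma 6, with eigenvalue $-\mu$. Its matrix for $I+s(W-I)$ is $sK$. For $s=1/\mu$, the construction above has $\sigma=1$. Give the players outside $J$ targets so negative that they always best-respond with $0$. The result is a nonconstant periodic regular BRD. ∎

## 5. Geometric convergence under regular updating

This section follows the error-bound method of [LT]. We prove the bound in the form we need.

Fix a game on a symmetric network $V$, and put $\phi(x)=t\cdot x-\frac12x^\top Vx$. Define
$$g_i(x)=\max\{\eta r_i(x)-\eta^2/2:\ x_i+\eta\in[0,\bar x_i]\}=d_ir_i-d_i^2/2,\qquad g=\sum_ig_i.$$
Then
$$d_i^2\le d_ir_i\le2g_i\le2d_ir_i.\tag{6}$$

**Lemma 7.**

(a) If $x_i=x_i'$, then $g_i(x)\le2g_i(x')+(r_i(x)-r_i(x'))^2$.

(b) Every equilibrium $z$ has a neighbourhood in $X$ on which $\phi(z)-\phi(x)\le Cg(x)$, where $C$ depends only on $V$.

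*Proof.* (a) Let $\eta=d_i(x)$ and $h=r_i(x)-r_i(x')$. The step $\eta/2$ is feasible at $x'$, so $2g_i(x')\ge\eta r_i(x')-\eta^2/4$. Hence
$$g_i(x)-2g_i(x')\le\eta h-\eta^2/4\le h^2.$$

(b) Let $F=\{i:0<b_i(x)<\bar x_i\}$, let $A$ be its complement, and put $v=z-x$. As $x\to z$, we have $b(x)\to z$ and $r(x)-d(x)\to r(z)$. So for $x$ close enough to $z$:

- If $i\in A$, the endpoint $b_i(x)$ equals $z_i$.
- If $i\in F$, then $r_i(x)=d_i(x)$, which forces $r_i(z)=0$.

With $r$ and $d$ evaluated at $x$, this gives $v_A=d_A$ and $(Vv)_F=r_F=d_F$. Therefore
$$\phi(z)-\phi(x)=r\cdot v-\tfrac12v^\top Vv=r_A\cdot d_A+\tfrac12v_F^\top V_Fv_F-\tfrac12d_A^\top V_Ad_A.$$
Put $h=V_Fv_F=d_F-V_{FA}d_A$, and let $V_F^+$ be the pseudoinverse. Then $v_F^\top V_Fv_F=h^\top V_F^+h\le C\|d\|^2$. Now apply (6). ∎

**Proof of Theorem 1, 1 ⇒ 4.** We use induction along the components. Suppose those before $B$ converge geometrically. Replacing their actions by their limits defines a game on the symmetric network $W_B$. Let $\phi,g,r,d$ refer to this limit game, and put $y^m=x_B^m$.

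The actual best responses in $B$ differ from those of the limit game by $O(\lambda^m)$, for some $\lambda\in(0,1)$. So a step by $i\in B$ satisfies $\delta_m=\sigma_md_i(y^m)+O(\lambda^m)$. All quantities are bounded, and $\sigma_m-\sigma_m^2/2\ge(1-\alpha^2)/2$. By (6),
$$\phi(y^{m+1})-\phi(y^m)\ge c\,h_m-C\lambda^m,$$
where $h_m=g_{i_m}(y^m)+\delta_m^2$ if $i_m\in B$, and $h_m=0$ otherwise.

For large $C_0$, the bounded sequence $\phi(y^m)-C_0\lambda^m$ therefore increases to a limit $\phi^*$. Moreover, $a_m=\phi^*-\phi(y^m)+C_0\lambda^m$ satisfies
$$a_m\downarrow0,\qquad a_m-a_{m+1}\ge c\,h_m+\lambda^m.\tag{7}$$

Fix $i\in B$, and let $l\in[m,m+T)$ be the first time from $m$ onward at which $i$ is selected. Then $y_i^l=y_i^m$, so Lemma 7(a) gives
$$g_i(y^m)\le2g_i(y^l)+C\|y^l-y^m\|^2\le C\sum_{k=m}^{m+T-1}h_k.$$
Together with (7), this yields
$$g(y^m)+\lambda^m\le C(a_m-a_{m+T}).\tag{8}$$

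So every limit point $z$ of $(y^m)$ is an equilibrium with $\phi(z)=\phi^*$. By compactness, $y^m$ eventually stays in the union of the neighbourhoods that Lemma 7(b) assigns to these limit points. For large $m$, (8) then gives
$$a_m\le C\big(g(y^m)+\lambda^m\big)\le C(a_m-a_{m+T}).$$
Hence $a_m$ decays geometrically. By (7), so do the steps in $B$. This completes the induction.

The implication 4 ⇒ 3 is trivial, so Theorem 1 is proved. ∎

## 6. A length inequality for arbitrary update orders

Fix $\omega\in[1,2)$ and a network $V$. A *chain* for $V$ is a finite sequence of vectors $r^0,\dots,r^N$ in which each step is labelled as one of two kinds.

- A *move* of player $i$ has $r^{m+1}=r^m-\delta_mVe_i$, with $\delta_m=\theta_mr_i^m$ and $0\le\theta_m\le\omega$. Its size is $|\delta_m|$.
- A *shock* is an arbitrary step. Its size is $\|r^{m+1}-r^m\|_1$.

Let $L$ be the total size of the moves and $E$ the total size of the shocks. Let
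$$G=\sum_{\text{moves}}|\delta_m|\,|r^m_{i_m}|.$$

For $0<\gamma\le\infty$, call a chain *$\gamma$-separated* if, for each nonempty $J$, either $r_J^m\in\operatorname{range}V_J$ for all $m$, or $\|r_J^m\|\ge\gamma$ for all $m$. If all principal minors of $V$ are nonzero, every chain is $\infty$-separated.

**Proposition 8.** If $V$ is symmetric, there is $C=C(V,\omega)$ such that every $\gamma$-separated chain satisfies
$$L\le C\big(\sqrt G+E+G/\gamma\big).\tag{9}$$

No definiteness is assumed, and $C$ does not depend on the number or order of the steps.

*Proof.* We use induction on the number of players. The case of no players is trivial.

Delete all steps of size zero. Let $M=\max_{i,j}|v_{ij}|\ge1$. A step changes $r$, in the maximum norm, by at most $M$ times its size.

Cut the chain into consecutive *pieces*. A piece that starts at a vector of norm $\nu$ ends with the first step that brings its total size to at least $\nu/(2M)$. Only the last piece can fail to reach this threshold, in which case we call it incomplete. Write $L_k,E_k,G_k$ for the quantities of piece $k$, and put $\Lambda_k=L_k+E_k$.

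*Step 1: every piece satisfies (9).* Choose $i$ with $|r_i|=\nu$ at the start of the piece. Before each step of the piece, $r$ is within $\nu/2$ of its starting value. So each move has size at most $3\nu$, and $L_k\le4\nu$.

Let $\ell$ be the total size of the moves of $i$. Each is made while $|r_i|\ge\nu/2$, so
$$G_k\ge\ell\nu/2\ge\ell^2/8.$$
Now delete coordinate $i$ and relabel the moves of $i$ as shocks. This gives a $\gamma$-separated chain for a smaller principal submatrix, with shocks of total size at most $E_k+nM\ell$. The induction hypothesis and $\ell\le\sqrt{8G_k}$ give
$$\Lambda_k\le C\big(\sqrt{G_k}+E_k+G_k/\gamma\big).\tag{10}$$

This bounds the incomplete piece, if there is one. We may therefore assume that the chain is nonempty and all its pieces are complete. Put
$$\Lambda=L+E>0,\qquad Y=\sqrt G+E+G/\gamma.$$
By completeness, throughout piece $k$ we have
$$\|r\|\le3M\Lambda_k.\tag{11}$$

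*Step 2: we show that*
$$\sum_k\frac{G_k}{\Lambda_k}\le C\big(Y+\sqrt{\Lambda Y}\big).\tag{12}$$
If $\|r^m\|\ge\gamma$ for all $m$, then (11) bounds the sum by $3MG/\gamma$, as required.

Otherwise every $r^m$ lies in the range of $V$. Put $q(r)=-\frac12r^\top V^+r$. A move changes $q$ by $\delta r_i-\delta^2/2$. By (11), a shock in piece $k$ changes $q$ by at most $C\Lambda_k$ times its size.

Let $q_{k-1}$ and $q_k$ be the values of $q$ at the two ends of piece $k$. Then $q_k-q_{k-1}=u_k+z_k$, where
$$(1-\omega/2)G_k\le u_k\le G_k,\qquad|z_k|\le C\Lambda_kE_k,\qquad|q_{k-1}|+u_k\le C\Lambda_k^2.$$
The last bound also follows from (11).

As in Łojasiewicz's argument for gradient flows, we pass to a square root. The function $f(a)=\operatorname{sgn}(a)\sqrt{|a|}$ satisfies
$$|f(a)-f(a')|\le\sqrt{2|a-a'|},\qquad f(a+u)-f(a)\ge\frac{u}{2\sqrt{|a|+u}}\quad(u>0).$$
Hence
$$f(q_k)-f(q_{k-1})\ge c\,\frac{G_k}{\Lambda_k}-C\sqrt{\Lambda_kE_k}.$$
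Sum this over $k$. The total change of $q$ is at most $G+C\Lambda E$ in absolute value, so the left side telescopes to at most $C(\sqrt G+\sqrt{\Lambda E})$. By Cauchy–Schwarz, $\sum_k\sqrt{\Lambda_kE_k}\le\sqrt{\Lambda E}$. This proves (12).

*Step 3: conclusion.* By Cauchy–Schwarz, $\sum_k\sqrt{G_k}\le(\Lambda\sum_kG_k/\Lambda_k)^{1/2}$. Summing (10) and using (12) gives
$$\Lambda\le C\Big(\sqrt{\Lambda\big(Y+\sqrt{\Lambda Y}\big)}+Y\Big).$$
With $y=Y/\Lambda$, this reads $1\le C\big(\sqrt{y+\sqrt y}+y\big)$. So $y$ is at least a positive constant depending only on $V$ and $\omega$. This proves (9). ∎

**Proof of Theorem 3.** Necessity follows from Theorem 1. For sufficiency, rescale so that each $W_B$ is symmetric, and fix a game and a BRCD.

The rank condition gives $r_J(x)\in t_J+\operatorname{range}W_J$ for all $x$ and $J$. Let $\gamma$ be the smallest positive number among the distances from $t_J$ to $\operatorname{range}W_J$. Put $\gamma=\infty$ if all these distances vanish.

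Suppose inductively that the steps in the components before $B$ have finite total length. For every $N$, the vectors $r_B(x^0),\dots,r_B(x^N)$ form a $\gamma$-separated chain for $W_B$ with $\omega=1+\alpha$. Steps in $B$ are moves, by (3), and all other steps are shocks.

Only earlier components cause nonzero shocks, so $E$ is bounded independently of $N$. The function $\phi_B$ is bounded and Lipschitz on $X$, so the earlier components change it by a bounded total amount. By (4), $G$ is also bounded independently of $N$. Proposition 8 now shows that the steps in $B$ have finite total length.

By induction, the whole dynamic has finite length, and so it converges. ∎

## 7. Perturbing the network

For a chain, let $L_i$ be the total size of the moves of player $i$. Let $E_j$ be the total absolute change of coordinate $j$ during shocks, and let $R=\max_m\|r^m\|$. Write $\mathbf L=(L_i)$ and $\mathbf E=(E_j)$.

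With $\omega$ fixed, call a nonnegative matrix $\Gamma$ a *gain* for $V$ if, for some $C$, every chain for $V$ satisfies
$$\mathbf L\le CR\mathbf 1+\Gamma\mathbf E$$
coordinatewise.

**Lemma 9.**

(a) If $\Gamma$ is a gain for $V$ and $\rho(\Gamma|W-V|)<1$, then $W$ has a gain.

(b) If $W_B$ has a gain for every component $B$, then $W$ has a gain.

(c) Every cycle-reciprocal network with nonzero principal minors has a gain.

(d) The matrix $\frac{\omega}{2-\omega}I$ is a gain for $I$.

*Proof.* (a) Split each move for $W$ into the same move for $V$, followed by the shock $-\delta(W-V)e_i$. The inserted vectors have norm at most $CR$. So
$$\mathbf L\le CR\mathbf 1+\Gamma\big(\mathbf E+|W-V|\,\mathbf L\big).$$
Move the last term to the left and multiply by $(I-\Gamma|W-V|)^{-1}$, which is nonnegative by its Neumann series.

(b) Let $V$ be the block-diagonal part of $W$. The gains of the blocks form a block-diagonal gain $\Gamma$ for $V$. The matrix $\Gamma|W-V|$ is strictly block triangular, so (a) applies.

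(c) First let $V$ be symmetric. Proposition 8 with $\gamma=\infty$, together with $G\le RL$, gives $L\le C\sqrt{RL}+CE$. Hence $L\le C^2R+2CE$, so $V$ has a gain.

For a positive diagonal $D$, the map $r\mapsto Dr$ sends chains for $V$ to chains for $DVD^{-1}$. It multiplies $\mathbf L$ and $\mathbf E$ by $D$. So having a gain is invariant under rescaling. Now use Lemma 5 and (b).

(d) A move of $i$ changes only $r_i$. It lowers $|r_i|$ by $\min(\theta,2-\theta)|r_i|\ge\frac{2-\omega}{\omega}|\delta|$. Hence $\frac{2-\omega}{\omega}L_i\le R+E_i$. ∎

**Proof of Theorem 4.** Take $\Gamma$ from Lemma 9(c), or from (d) when $V=I$. By (a) and (b), $W$ has a gain.

Put $H=\max_i\sum_j|w_{ij}|\bar x_j$. Replacing each $t_i$ by the nearest point of $[-H,H]$ changes no best response. So we may assume $\|r(x)\|\le2H$ on $X$.

By (3), the residuals along any initial segment of the dynamic form a chain for $W$ with no shocks. The length of the dynamic is therefore at most $CH$, and it converges. ∎

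**An explicit example.** Partition the players into pairs. Let $V$ have mutual weight $2$ or $-2$ within each pair, and no other links. We claim:

> If every column of $|W-V|$ has sum less than $1/3$, then every BRAD in every game on $W$ converges.

Take $\omega=1$. For a pair with weight $-2$ and residuals $(a,b)$, put
$$\psi(a,b)=\begin{cases}-|a|-|b|,&ab\ge0,\\ 3\min(|a|,|b|)-\max(|a|,|b|),&ab\le0.\end{cases}$$
This function is continuous and $3$-Lipschitz for the $\ell^1$ norm. It is invariant under swapping the two arguments and under negating both.

A move of the first player with $a>0$ follows the direction $(-1,2)$ and stays in $a\ge0$. In that direction, $\psi$ has slope $-1$ where $b>0$, slope $-5$ where $-a<b<0$, and slope $-1$ where $b<-a$. By the symmetries, every move lowers $\psi$ by at least its size. For a pair with weight $2$, use $\psi(a,-b)$.

Summing over the pairs gives $L\le CR+3E$ for all chains for $V$. Let $\eta<1/3$ be the largest column sum of $|W-V|$. The splitting in Lemma 9(a) gives $L\le CR+3E+3\eta L$ for all chains for $W$. So $W$ has a gain, and the claim follows as in Theorem 4.

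All these networks have $\rho(|W|-I)>1$ and a negative principal minor, so they are neither contractive nor monotone. For $n\ge4$, almost all of them fail to be transitive, and they may contain parasitic links.

## 8. Irregular updating can fail without the rank condition

**Proposition 10.** There is a game on a symmetric nonnegative network, with $0<t_i<\bar x_i$ and finitely many equilibria, that has a nonconvergent BRD.

*Proof.* Take four players with symmetric weights $w_{12}=1$ and $w_{13}=w_{24}=\frac12$, and no other links. Let $t=(6,6,3,3)$ and $X=[0,10]^4$. The unconstrained best responses of players $1,2,3,4$ are
$$6-x_2-\tfrac12x_3,\qquad6-x_1-\tfrac12x_4,\qquad3-\tfrac12x_1,\qquad3-\tfrac12x_2.$$

The only singular principal submatrix is $W_{\{1,2\}}$. So an equilibrium is determined by its set of interior players and the endpoints chosen by the others, unless that set is $\{1,2\}$. In that case $x_3=x_4=0$. This forces $x_1,x_2\ge6$, which contradicts $x_1+x_2=6$. Hence there are finitely many equilibria.

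Now suppose $1\le x_3<x_4<1.1$ and $x_2=6-2x_4$, and put $h=x_4-x_3$. Run the following phase, in which all responses are interior.

1. Player 1 responds. This gives $x_1=2x_4-x_3/2\in(1.5,1.7)$.
2. Players 2 and 1 respond alternately. Each pair of responses raises $x_1$ by $h/2$. Stop at the last value with $x_1<6-2x_4$.
3. Player 3 responds. This gives $x_3\in(x_4,x_4+h/4]$ and $x_1=6-2x_3$.

The phase ends in its starting situation, with players $(1,3)$ and $(2,4)$ exchanged and with a gap of at most $h/4$.

Start from $(0,\,3.9,\,1,\,1.05)$. Then $\max(x_3,x_4)$ never exceeds $1.05+0.05/3<1.1$, so the phases continue forever. Every player responds infinitely often. The action $x_1$ is infinitely often below $1.7$ and infinitely often above $3.8$. ∎
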